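\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\np}{\mathsf{NP}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tZ}{\mathsf{Z}}
\newcommand{\tJ}{\mathsf{J}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\inst}{\mathcal{P}}
\newcommand{\game}{\mathcal{G}(\mathcal{P})}
\newcommand{\gameplus}{\mathcal{G}^{+}(\mathcal{P})}
\newcommand{\partition}{\textsc{3-Partition}}

\begin{document}

\title{Tetris is Hard, Even from an Empty Board}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In offline \emph{Tetris}, a known sequence of tetrominoes is placed on a
rectangular gameboard from which full rows disappear. Previous hardness
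proofs for this game begin with a partly filled gameboard, and the complexity
of play from an empty one has been open since 2002. We prove that for every
fixed even $h\ge2$, on an initially empty gameboard with $h$ rows, it is
$\np$-complete to decide whether the player can survive, can clear the board,
or can clear a given number of rows. Here the player loses when a piece comes
to rest with a cell above row $h$. The result covers the standard height of
twenty. For $h=2$ it proves a conjecture of Asif et al., reducing the number
of rows needed for hardness from four to the optimal two. We also show that,
for $n$ pieces and any $\varepsilon>0$, the numbers of rows cleared and of
pieces placed are $\np$-hard to approximate within a factor of
$n^{1-\varepsilon}$. These results hold for every rotation system, and also
when only hard drops are allowed.
\end{abstract}

\section{Introduction}

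Tetris was created by Alexey Pajitnov in the 1980s, and an ordinary game of it
begins with nothing on the screen. Its complexity theory has so far begun
elsewhere. Demaine, Hohenberger, and Liben-Nowell \cite{DHL} proved that
offline Tetris is $\np$-complete and hard to approximate, using an initial
gameboard into which the reduction has already carved a row of buckets. They
singled out the empty initial gameboard as a major open question.

In this paper we show that the piece sequence alone is enough to make the game
hard.

\paragraph{The game of Tetris.}
Tetrominoes arrive one at a time above a rectangular gameboard. The player
turns and shifts each piece, and it falls until it comes to rest. Each full
row is then removed, and the rows above it move down. The game is lost if a
piece comes to rest sticking out of the top of the board. In the
\emph{offline} game the player sees the whole finite sequence in advance.
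Section~\ref{sec:rules} gives the exact rules.

\paragraph{Our results.}
Fix any even $h\ge2$, and let the gameboard be empty, with $h$ rows and with
its width given in the input. We prove that the following are $\np$-complete:
\begin{itemize}
\item deciding whether all pieces can be placed without a loss;
\item deciding whether this can be done so as to leave the board empty;
\item maximizing the number of rows cleared, the number of pieces placed, or
  (for $h\ge4$) the number of tetrises.
\end{itemize}
For a sequence of $n$ pieces, each of the three maximization problems is
$\np$-hard to approximate within $n^{1-\varepsilon}$. If a nonempty initial
gameboard is allowed, survival is $\np$-complete for every $h\ge2$, even or
odd. Since one-row Tetris is easy \cite{Asif}, this determines the complexity
of survival for every fixed number of rows.

Our loss rule is the one under which Asif et al.\ \cite{Asif} restated the
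empty-board question and made their two-row conjecture. It also appears in
\cite[Section~7.3]{DHL} and in \cite{IYS}. Section~2 of \cite{DHL} uses a
different rule, which ends the game when a new piece is blocked from entering.
Under that rule we prove empty-board hardness only for minimizing the height
of the pile.

We reduce from \partition, as earlier proofs do, but we build no buckets. The
state of our game is a set of \emph{tokens}, which are small bumps in a single
row. Rows are cleared all the time, and the tokens reappear in each new row. A
run of snakes measures a horizontal distance, and two well-timed $\tJ$ pieces
then create, move, or delete a pair of tokens across that distance. A parity
argument shows that the player can do nothing else. All of this happens in the
top two rows. On a taller board, an opening sequence first forces the player
to fill the remaining rows with one exact pattern.

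\paragraph{Related work: hardness.}
The reduction of \cite{DHL} was simplified in the journal version \cite{BDH}.
The closest earlier work is that of Asif et al.\ \cite{Asif}. They proved
hardness with eight columns or four rows, gave polynomial-time algorithms for
two columns or one row, and conjectured that two rows are hard. They also
proved hardness from an empty board for larger polyominoes: pieces of up to 65
cells on eight columns, or pieces of unbounded size on two rows or three
columns. They left tetrominoes open. Tetris is also known to be hard with hard
drops only \cite{Temprano}, with any two piece types \cite{MIT24}, and with a
single piece type \cite{MIT26,IYS}. All of these tetromino reductions use a
prepared initial gameboard.

\paragraph{Related work: play from an empty board.}
Hoogeboom and Kosters \cite{HK} showed that essentially every configuration
can be built from the empty board. This does not give hardness, because their
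player cooperates in the construction. Forced play has been studied in order
to make the player lose, by Brzustowski \cite{Brz}, Burgiel \cite{Burgiel},
and Gehnen and Venier \cite{GV}. We take two ideas from Burgiel: column counts
force almost all snakes into two-column lanes, and switching between the two
snakes leaves rows that cannot be cleared. We sharpen the second idea so that
it determines the resulting board cell by cell.

\section{Rules of Tetris}\label{sec:rules}

\paragraph{The gameboard.}
Our gameboards have $h$ rows and $2k$ columns, numbered $0,\dots,2k-1$ from
the left. A cell is \emph{even} or \emph{odd} according to its column.
\emph{Lane} $j$ consists of columns $2j$ and $2j+1$. A \emph{domino} is a pair
of horizontally adjacent cells, and we call a domino a lane if it occupies the
columns of one. Rows keep their identity as they fall: a row is \emph{created}
empty at the top of the board, and exists until it is cleared.

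\paragraph{Game pieces.}
We use the six pieces of Figure~\ref{fig:pieces}. In \cite{DHL}, the pieces
$\tO,\tS,\tZ,\tJ,\tL$ are called $\mathsf{Sq},\mathsf{RS},\mathsf{LS},
\mathsf{LG},\mathsf{RG}$. A $\tJ$ that spans two rows consists of a
\emph{stem}, two cells in one column, and an \emph{arm}, which is a domino. It
is \emph{up} if the arm is in the lower row, to the right of the stem. It is
\emph{down} if the arm is in the upper row, to the left of the stem.

\begin{figure}[ht]
\begin{verbatim}
        OO     .SS    ZZ.    J..     JJJ     ..L
        OO     SS.    .ZZ    JJJ     ..J     LLL    IIII
                             (up)   (down)
\end{verbatim}
\caption{The pieces $\tO$, $\tS$, $\tZ$, $\tJ$ (in two orientations), $\tL$,
and $\tI$.}
\label{fig:pieces}
\end{figure}

\paragraph{Playing the game.}
Each piece starts above the board and is eventually fixed in place. If it then
has a cell above row $h$, the player loses. Otherwise all full rows are
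cleared. A \emph{tetris} is the clearing of four rows by one piece. A
\emph{movement model} says where a piece may be fixed. We assume only the
following about it.
\begin{enumerate}
\item[(M1)] A fixed piece is a rotated and translated copy of the given piece,
  and covers four previously empty cells.
\item[(M2)] Every \emph{hard drop} is allowed: the player may choose an
  orientation and a horizontal position, and let the piece fall straight down
  until it stops.
\end{enumerate}
Completeness will use only (M2), and soundness only (M1).

\paragraph{The Tetris problem.}
The input is a gameboard, written out cell by cell, and a sequence of pieces.
\emph{Survival} asks whether all pieces can be placed without a loss.
\emph{Clearing} asks in addition that the final board be empty. In the
maximization problems we count the rows cleared, pieces placed, or tetrises
made before the game ends. For the usual movement models, in which a single
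move can be checked in polynomial time, the decision problems lie in $\np$:
the list of moves is a certificate \cite[Theorem~2.1]{DHL}. Statements of
$\np$-completeness refer to such models, and $\np$-hardness holds for all
models.

\section{The Reduction}\label{sec:reduction}

We start from the following form of \partition.
\begin{description}
\item[Given:] Positive integers $a_1,\dots,a_{3s}$ and $T$ with
  $\sum_i a_i=sT$.
\item[Output:] Is there a partition of $\{1,\dots,3s\}$ into sets
  $A_1,\dots,A_s$ with $\sum_{i\in A_j}a_i=T$ for all $j$?
\end{description}

\begin{theorem}[Garey and Johnson \cite{GJ}]\label{thm:gj}
\partition{} is $\np$-complete even if all numbers are written in unary.
\end{theorem}

Given an instance $\inst$ and a height $h=2g+2$ with $g\ge0$, set
\[
  \Delta=(s+2)T,\qquad K=50s^2,\qquad k=4Ks\Delta,\qquad N=3h^2k^3 .
\]
For $1\le i\le g$, let $X_i=\tS$ if $g-i$ is even, and $X_i=\tZ$ otherwise.

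We first describe the boards that will arise in play. An \emph{even comb} is a
row in which exactly the even cells are filled, and an \emph{odd comb} is
defined likewise. The \emph{base} is a stack of $2g$ combs. Counting from the
bottom, its rows $2i-1$ and $2i$ are odd and even, respectively, if $X_i=\tS$.
They are even and odd if $X_i=\tZ$. When $g\ge1$, the top row of the base is
an even comb, called the \emph{floor}. The two rows above the base are the
\emph{lower} and \emph{upper working rows}.

A board is \emph{settled with token set $U$} if it consists of the base, a
lower working row filled in exactly the lanes of $U$, and an empty upper
working row. The elements of $U$ are \emph{tokens}, and the other lanes are
\emph{free}. See Figure~\ref{fig:settled}.

\begin{figure}[ht]
\begin{verbatim}
               ....................   upper working row
               ............####....   lower working row
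               #.#.#.#.#.#.#.#.#.#.   floor
               .#.#.#.#.#.#.#.#.#.#
               .#.#.#.#.#.#.#.#.#.#
               #.#.#.#.#.#.#.#.#.#.
\end{verbatim}
\caption{A settled board with $h=6$, $k=10$, and $U=\{6,7\}$.}
\label{fig:settled}
\end{figure}

A \emph{block} has a type $\delta\in\{1,0,-1\}$, a length $d$, and a parameter
$w$, which is the number of tokens expected when it starts. We call the three
types \emph{create}, \emph{move}, and \emph{delete}. Put
\[
  w'=w+2\delta,\qquad
  \alpha=\begin{cases}Kd-1&\text{if }\delta\in\{0,1\},\\
                      Kd-2&\text{if }\delta=-1,\end{cases}
  \qquad \beta=\alpha-\delta .
\]
With exponents denoting repetition, the block is the sequence
\[
  \underbrace{\tS^{\alpha}\;\tO^{k-w-\alpha}}_{\text{phase 1}}\quad
  \underbrace{\tJ\;\tO^{w-2+\delta}\;\tJ}_{\text{phase 2}}\quad
  \underbrace{\tO^{k-w'-\beta}\;\tS^{\beta}}_{\text{phase 3}}\quad
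  \underbrace{\tO^{w'+k}}_{\text{phase 4}} .
\]

The game $\game$ is now as follows.
\begin{description}
\item[Initial board:] Empty, with $h$ rows and $2k$ columns.
\item[Pieces:] In order,
  \begin{itemize}
  \item the \emph{foundation} $X_1^N X_2^N\cdots X_g^N\,\tO^{2k}$, omitted if
    $g=0$;
  \item the \emph{opener} $\tI\,\tO^k$;
  \item $s$ create blocks, each of length $\Delta$;
  \item $3s$ move blocks, of lengths $a_1,\dots,a_{3s}$;
  \item $s$ delete blocks, of lengths $\Delta-T,\,2\Delta-T,\dots,s\Delta-T$;
  \item the \emph{closer} $\tO^{k-2}\,\tI$.
  \end{itemize}
  The first block has $w=2$. In each later block, $w$ is the $w'$ of the block
  before it.
\end{description}
The game $\gameplus$ is $\game$ followed by the \emph{cleanup}. For
$i=g,g-1,\dots,1$ in turn, the cleanup supplies $\tL^k\tJ^k$ if $X_i=\tS$, and
$\tJ^k\tL^k$ if $X_i=\tZ$.

Every block has $1\le d\le s\Delta$, and therefore
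\begin{equation}\label{eq:sizes}
  2\le w,w'\le 2s+2\le k/8,\qquad 48\le\alpha,\beta\le k/4 .
\end{equation}
In particular all exponents are nonnegative. Both games have size polynomial
in $h$, $s$, and $T$, and can be written down in polynomial time.

One more definition is needed in both directions of the proof. Given lanes
$p\le q$, the columns other than $2p$ and $2q+1$ split in exactly one way into
adjacent pairs, which we call \emph{slots}. We index them by the numbers
$j\ne q$:
\[
  \text{slot } j=\begin{cases}\text{columns }2j+1,\,2j+2&\text{if }p\le j<q,\\
                 \text{lane }j&\text{if }j<p\text{ or }j>q.\end{cases}
\]
Let $\sigma(j)=j+1$ for $p\le j<q$, and $\sigma(j)=j$ for the other slots.
Then $\sigma$ is a bijection from the slots to the lanes other than $p$.

\section{Completeness}\label{sec:completeness}

We show that a partition yields a way to play. Every move in this section is a
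hard drop.

\begin{lemma}\label{lem:build}
The foundation can be played so as to leave the base and two empty working
rows. From that board, the cleanup can be played so as to leave the board
empty.
\end{lemma}

\begin{proof}
Drop each piece within a single lane, visiting the lanes cyclically, and call
one pass over the $k$ lanes a \emph{sweep}. An $\tS$ in a lane has its lowest
cell in the odd column and its highest cell in the even column. We treat
$X_i=\tS$; the case $X_i=\tZ$ is the mirror image.

Suppose the run $X_i^N$ starts on the first $2i-2$ rows of the base. The top
one of these, if any, is an odd comb, so the first sweep comes to rest above
it. The sweep adds an odd comb, a full row, and an even comb, which leaves the
first $2i$ rows of the base. Each later sweep completes the even comb and adds
a full row and a new even comb, so it leaves the board unchanged. After the
last run, each sweep of $\tO$'s fills and clears both working rows.

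Now suppose that stage $i$ of the cleanup starts on the first $2i$ rows of the
base. Drop each $\tL$ with its long side in the odd column and its fourth cell
at the top. This sweep completes the even comb and adds an odd comb and a full
row, so the top two rows are now odd combs. Drop each $\tJ$ with its long side
in the even column and its fourth cell at the top. This sweep completes both
odd combs and adds a full row, leaving the first $2i-2$ rows of the base.

No cell is placed above row $2g+2=h$.
\end{proof}

\begin{figure}[ht]
\begin{verbatim}
   phase 1   OOOOOO.SSSSSS...OOOO      phase 2   ....JJJ......J......
             OOOOOOSSSSSS####OOOO                ######J######JJJ####

   phase 3   OOOO....SSSSSSOOOOOO      phase 4   ....OOOO............
             OOOO###SSSSSS#OOOOOO      (start)   ####OOOO############
\end{verbatim}
\caption{A small move block with $p=3$ and $q=6$, which carries the tokens
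$6,7$ to lanes $2,3$. Each picture shows the working rows just before the
lower one is cleared. Cells marked \texttt{\#} were filled earlier.}
\label{fig:block}
\end{figure}

\begin{lemma}\label{lem:play}
Consider a block $(\delta,d,w)$ and a settled board with $|U|=w$. Let
$q,q+1\in U$ with $q\ge Kd$, and put $p=q-Kd+1$. In each case below, the block
can be played so as to leave a settled board with the stated token set $U'$.
\begin{enumerate}
\item[(a)] If $\delta=1$ and lanes $p-1,\dots,q-1$ are free, then
  $U'=U\cup\{p-1,p\}$.
\item[(b)] If $\delta=0$ and lanes $p-1,\dots,q-1$ are free, then
  $U'=(U\setminus\{q,q+1\})\cup\{p-1,p\}$.
\item[(c)] If $\delta=-1$, $p\in U$, and lanes $p+1,\dots,q-1$ are free, then
  $U'=U\setminus\{q,q+1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Figure~\ref{fig:block} illustrates case (b). In all cases the interval $[p,q)$
contains exactly $\alpha$ free lanes.

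In phase 1, drop the $\tS$'s horizontally, from right to left, with their
lower dominoes in these lanes. Drop the $\tO$'s in the other free lanes. The
lower row is cleared. The empty cells of the row that replaces it are in
columns $2p$ and $2q+1$ and in the slots $U\setminus\{q\}$.

In phase 2, put the stem of the first $\tJ$ in column $2p$ and that of the
second in column $2q+1$. The first is down in (a) and (b), and up in (c). The
second is down in (a), and up in (b) and (c). The arm of a down $\tJ$ rests on
the filled slot $p-1$ or $q-1$. The arm of an up $\tJ$ fills the empty slot
$p$ or $q+1$. The $\tO$'s fill the other $w-2+\delta$ empty slots, and the
lower row is cleared. The row that replaces it is filled in the two stem
columns and in a set $V$ of slots. In the three cases, $V$ equals
\[
  (U\setminus\{q\})\cup\{p-1,q-1\},\qquad
  (U\setminus\{q,q+1\})\cup\{p-1\},\qquad
  U\setminus\{p,q,q+1\}.
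\]

In phase 3, drop the $\tO$'s in the empty slots outside $[p,q)$. Drop the
$\tS$'s, from right to left, in the $\beta$ empty slots of $[p,q)$. The piece
in slot $j$ has its upper domino in lane $\sigma(j)$. Hence the lower row is
cleared, and the next row is empty in exactly the lanes
$\{p\}\cup\sigma(V)=U'$.

In phase 4, drop $\tO$'s in the lanes of $U'$, then in the other lanes, and
then in the lanes of $U'$ again.

No placement leaves a filled cell above an empty one within the working rows,
so each piece has a clear path down. Each piece also stops where we claim. A
down $\tJ$ rests on its arm. Every other piece has a domino in the lower
working row, which rests on an even cell of the floor or on the bottom of the
board.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
If $\inst$ is a ``yes'' instance, then $\game$ and $\gameplus$ can be played
by hard drops without a loss, and $\gameplus$ can be made to end with an empty
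board.
\end{theorem}

\begin{proof}
Say that there is a \emph{chip at $x$} if lanes $Kx$ and $Kx+1$ hold tokens.
Play the foundation by Lemma~\ref{lem:build}. Drop the opener's $\tI$
horizontally in lanes $Ks\Delta$ and $Ks\Delta+1$. Drop $\tO$'s in the other
$k-2$ lanes, and then in these two. The board is now settled with one chip, at
$s\Delta$.

In each create block, apply Lemma~\ref{lem:play}(a) to the leftmost chip. This
gives chips at $0,\Delta,\dots,s\Delta$. Let $A_1,\dots,A_s$ be a partition
solving $\inst$. In the move block for $a_i$, where $i\in A_j$, apply
Lemma~\ref{lem:play}(b) to the chip that started at $j\Delta$. That chip stays
in $[j\Delta-T,j\Delta]$, so no other chip is in its way, and it ends at
$j\Delta-T$.

In the $j$th delete block, apply Lemma~\ref{lem:play}(c) with $p=1$ and
$q=K(j\Delta-T)$. The chips between these lanes have already been deleted. In
the end only the chip at $0$ remains. Drop the closer's $\tO$'s in lanes
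$2,\dots,k-1$ and its $\tI$ in lanes $0$ and $1$. This empties the working
rows, and Lemma~\ref{lem:build} handles the cleanup.
\end{proof}

\section{Soundness}\label{sec:soundness}

Throughout this section we fix a play of $\game$ that does not lose, and we
derive a partition from it. We assume only (M1), so pieces may even float or
pass through walls.

We will often cut a row into dominoes and single cells, or \emph{singles}. The
following observation is immediate.

\begin{fact}\label{fact:parity}
Suppose a full row is cut into dominoes and singles. From left to right, the
singles are alternately even and odd, starting with an even one and ending
with an odd one. If there are no singles, then every domino is a lane.
\end{fact}

\subsection{Basic Counting}

This subsection and the next concern only the foundation. Thus $g\ge1$, and
every piece is an $\tO$, $\tS$, or $\tZ$.

The \emph{imbalance} of a set of cells is its number of even cells minus its
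number of odd cells. Each of our three pieces has imbalance zero in every
position, and so does a full row. Hence the filled cells of the board always
have imbalance zero. A \emph{cut} is the upper or lower edge of a row. Its
\emph{charge} is the imbalance of the filled cells below it. When a row is
cleared, its two edges have the same charge, and we identify them.

Suppose a row $r$ has $e$ even and $o$ odd filled cells, and that its lower
and upper edges have charges $c^-$ and $c^+=c^-+e-o$. Define
\[
  u(r)=e+c^-=o+c^+,\qquad v(r)=o-c^-=e-c^+ .
\]

\begin{lemma}\label{lem:uv}
At all times, every row $r$ has $u(r)\ge0$ and $v(r)\ge0$. If every piece that
has touched $r$ is an $\tS$ lying within a lane, then $u(r)=0$. If every such
piece is a $\tZ$ lying within a lane, then $v(r)=0$.
\end{lemma}

\begin{proof}
A new row has $u=v=0$. These values are not affected by clearing another row,
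or by placing a piece that does not touch $r$. An $\tO$ or a horizontal snake
adds $(1,1)$ to $(u,v)$ in both of its rows. A vertical snake whose lowest
cell is odd adds $(0,1)$, $(0,2)$, $(0,1)$ in its three rows. One whose lowest
cell is even adds $(1,0)$, $(2,0)$, $(1,0)$. An $\tS$ within a lane is of the
first kind, and a $\tZ$ within a lane is of the second.
\end{proof}

Call a cut a \emph{barrier} if its charge is $k$ or $-k$.

\begin{lemma}\label{lem:barrier}
If a cut has charge $-k$, then all even cells of the row above it are filled,
as are all odd cells of the row below it. For charge $k$ the parities are
reversed. No piece is ever placed across a barrier, and its charge never
changes.
\end{lemma}

\begin{proof}
For charge $-k$, the inequality $u\ge0$ gives $e\ge k$ in the row above and
$o\ge k$ in the row below. For charge $k$, use $v\ge0$. In either case no
column is empty on both sides of the cut, so no piece can lie across it. A
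piece lying on one side does not change the charge.
\end{proof}

Call a piece \emph{stray} if it does not lie within one lane. Let $b_j$ be the
imbalance of the filled cells in lane $j$, and let $M=\sum_j j\,b_j$. The next
lemma is a form of Burgiel's column-counting argument \cite{Burgiel}.

\begin{lemma}\label{lem:stray}
The number of stray pieces placed so far is at most $M$, and $M<hk^2$.
\end{lemma}

\begin{proof}
Clearing a row changes no $b_j$, and neither does placing a piece within a
lane. A stray piece meets two lanes $j$ and $j+1$. If it is two columns wide,
it adds $(-2,2)$ to $(b_j,b_{j+1})$. If it is three columns wide, its column
counts are $1,2,1$, and it adds $(-1,1)$. So every stray piece increases $M$
by at least one. The upper bound holds because $|b_j|\le h$.
\end{proof}

\subsection{Forcing the Base}

\begin{proposition}\label{prop:base}
After the foundation, the board consists of the base and two empty working
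rows.
\end{proposition}

\begin{proof}
\emph{Each run creates a barrier.} By Lemma~\ref{lem:stray} and the choice of
$N$, the run $X_i^N$ contains $3hk$ consecutive pieces none of which is stray.
The first $2hk$ of them bring $8hk$ cells. The rows present just before these
pieces and the rows present just after them can hold only $4hk$ cells in all.
So some row $r$ is both created and cleared in between.

If $X_i=\tS$, then $u(r)=0$ by Lemma~\ref{lem:uv}. When $r$ becomes full, its
lower edge therefore has charge $-k$. If $X_i=\tZ$, the charge is $k$ for the
same reason. Call this barrier $B_i$. It lies above $B_1,\dots,B_{i-1}$,
because $r$ was created at the top of the board during run $i$.

The last $hk$ of the chosen pieces bring $4hk$ cells. This is more than the
rows below $B_i$ can hold, and no row is ever created below $B_i$. So one of
these pieces is placed above $B_i$. It is vertical, and thus occupies three
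rows there.

\emph{The bottom $2g-1$ rows.} A row has imbalance at most $k$ in absolute
value, with equality only for a comb. The bottom of the board has charge $0$,
and the charges of $B_1,\dots,B_g$ alternate between $k$ and $-k$, ending with
$-k$. Hence there is at least one row below $B_1$, and there are at least two
between consecutive barriers. This makes at least $2g-1$ rows below $B_g$.

When a vertical piece is placed above $B_g$, there are at most $h-3=2g-1$ rows
below $B_g$. So all these bounds are tight, and the rows below $B_g$ are
exactly the bottom $2g-1$ rows of the base. They contain no empty domino, so
they do not change for the rest of the foundation.

\emph{The top three rows.} Let $F,G,H$, from bottom to top, be the rows above
$B_g$ when the run $X_g^N$ ends. All even cells of $F$ are filled, so no $\tO$
can touch it. Each of the final $2k$ $\tO$'s therefore adds a domino to each
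of the top two rows. It follows that a row in one of these two positions is
cleared within $k$ pieces.

In particular, $G$ and $H$ are completed by dominoes, so both had imbalance
zero. The whole board has imbalance zero and $B_g$ has charge $-k$. Thus $F$
has imbalance $k$ and is an even comb, and the base is in place.

Consider the moment after the first $k$ of the $\tO$'s. The working rows now
contain only cells of $\tO$'s, and the remaining $\tO$'s will complete them.
By Fact~\ref{fact:parity}, their filled cells form lanes. The base has
imbalance zero in every lane, so $M=0$. By Lemma~\ref{lem:stray}, no piece so
far has been stray.

Let $n_j$ be the number of pieces placed so far in lane $j$, and let $C$ be
the number of rows cleared. Each column of lane $j$ has $2n_j-C-g$ filled
cells in the working rows. Every filled cell of the upper working row belongs
to an $\tO$ that also fills the cell beneath it, and the lower working row is
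not full. So this number is $0$ for some lane, and by parity it is $0$ or $2$
for every lane. The $n_j$ therefore differ by at most one. Their sum $gN+k$ is
a multiple of $k$, so they are all equal, and the working rows are empty. The
last $k$ $\tO$'s fill both working rows and clear them.
\end{proof}

\subsection{The Only Way to Play a Block}

We now allow any $g\ge0$. Suppose that the base is in place, except that some
odd cells of the floor, but not all of them, may have been filled.

No piece can have a cell below the floor. Indeed, the row under the floor is
an odd comb, so no column is empty in both that row and the floor. The empty
cells below the floor form connected regions of at most two cells.

The floor has no empty domino. Thus every piece is either \emph{flat}, meaning
that it lies in the working rows, or it \emph{dips}, meaning that its lowest
row is a single odd cell of the floor. An $\tO$ cannot dip. Neither can an
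$\tI$, which would need four rows. An $\tS$ can dip when vertical. A $\tJ$ can
dip in two orientations, one vertical and one horizontal. We cut the cells
that a piece adds to the working rows into dominoes and singles as follows.
\begin{center}
\begin{tabular}{lll}
piece & lower working row & upper working row\\\hline
$\tO$ & a domino & a domino in the same columns\\
flat $\tS$ & a domino & a domino one column to the right\\
flat $\tJ$ & a single, and a domino if up &
  a single in the same column, and a domino if down\\
dipping $\tS$ & a domino & an even single\\
dipping $\tJ$ & an odd single, perhaps a domino & no single, perhaps a domino
\end{tabular}
\end{center}
Note that \emph{only a $\tJ$ can produce an odd single}.

\begin{lemma}[Opener Soundness]\label{lem:opener}
After the opener, the board is settled with two tokens, in adjacent lanes.
\end{lemma}

\begin{proof}
The working rows start empty, by Proposition~\ref{prop:base} if $g\ge1$. The
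$\tI$ adds two adjacent dominoes to one of them, and the next $k-2$ $\tO$'s
complete that row. By Fact~\ref{fact:parity}, the $\tI$ covers two adjacent
lanes and the $\tO$'s cover the others. The other working row is now the lower
one, and it is empty in just those two lanes. The last two $\tO$'s must fill
them.
\end{proof}

\begin{lemma}[Block Soundness]\label{lem:block}
Suppose a block $(\delta,d,w)$ starts on a settled board with $|U|=w$. Then it
ends on a settled board with a token set $U'$ of size $w'$. Moreover, there
are lanes $p<q$ such that $q\in U$, the interval $[p,q)$ contains exactly
$\alpha$ free lanes, and $U'$ arises from $U$ by the following simultaneous
changes.
\begin{enumerate}
\item Either two tokens are created, in lanes $p-1$ and $p$, or none is
  created and $p\in U$.
\item Either $q+1\in U$ and the tokens $q$ and $q+1$ are deleted, or none is
  deleted.
\item Every remaining token of $U$ stays in place or moves one lane to the
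  right.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $\alpha+\beta+2<k$ pieces dip, so the floor is not cleared during the
block, and the table above applies throughout. Let $R_0$ and $R_1$ be the
initial lower and upper working rows, and let $R_2,R_3,\dots$ be the later
ones in order of creation. Phase 4 consists of at least $k$ $\tO$'s, each of
which adds a domino to both working rows. So every working row that receives a
cell before phase 4 is cleared within the block, and Fact~\ref{fact:parity}
applies to it.

\emph{Step 1: all singles in $R_2$ come from the $\tJ$'s.} Each piece of
phase~1 adds exactly two cells to $R_0$ and at most two to $R_1$. Hence $R_0$
is cleared by the last piece of phase~1, and $R_1$ is then left with between
$2w$ and $2w+\alpha\le k/2$ empty cells. By \eqref{eq:sizes}, phase 3 begins
with more than $k/4$ $\tO$'s, so $R_1$ is cleared before the first $\tS$ of
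phase~3.

There are $k-\delta-\beta$ pieces between the end of phase 1 and that $\tS$.
Together they add at most $2(k-\delta-\beta)+2<2k$ cells to any one row. So
neither $R_2$ nor $R_3$ is cleared in this period, and they are the working
rows when that $\tS$ arrives. Thus no $\tS$ is placed while $R_2$ is the upper
working row, and no $\tS$ puts a single in $R_2$.

\emph{Step 2: both $\tJ$'s are placed while the working rows are $R_1$ and
$R_2$.} This is true of the first $\tJ$. Suppose that it fails for the second.
By Step~1, the working rows are then $R_2$ and $R_3$, so the second $\tJ$ puts
a single in $R_2$. That row needs a single of the opposite parity, which can
come only from the first $\tJ$. Hence the first $\tJ$ is flat, and one of the
two singles is even.

If the even one belongs to the first $\tJ$, then $R_1$ has an even single and
no odd one. If it belongs to the second $\tJ$, then that piece is flat, and
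$R_3$ has an even single and no odd one. Both cases contradict
Fact~\ref{fact:parity}.

\emph{Step 3: no piece dips.} By Step 2, the rows $R_3,R_4,\dots$ have no odd
singles. So any of them that is touched in phase 3 has no singles at all, and
its dominoes are lanes. It follows that each $\tS$ of phase 3 is flat and that
its upper domino is a lane. Its lower domino is then not a lane, and so
\emph{must lie in $R_2$}.

Therefore $R_2$ contains singles, and hence at least two. By Steps 1 and 2,
both $\tJ$'s are flat. By Fact~\ref{fact:parity}, their stems are in columns
$2p$ and $2q+1$ for some $p\le q$. Now $R_1$ has exactly one odd single, and
so exactly one even single, which belongs to a stem. Hence no $\tS$ of phase 1
dips.

\emph{Step 4: phases 2 and 3 each end by clearing a row.} We now know that
$R_1$ has exactly $2w$ empty cells after phase 1. Let $y$ be the number of
$\tJ$'s that are up. Phase 2 adds $2w+2(y-1+\delta)$ cells to $R_1$, so
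$y\le1-\delta$.

Phase 2 also adds $2w'+2(1-\delta-y)$ cells to $R_2$. The last piece of
phase~3 is an $\tS$, so by Step~3 it touches $R_2$. Hence all $k-w'$ pieces of
phase~3 add two cells to $R_2$, which forces $y\ge1-\delta$.

So $y=1-\delta$. The last piece of phase 2 clears $R_1$, and the last piece of
phase 3 clears $R_2$. At that point $R_3$ is filled in $k-w'$ lanes. Let $U'$
be the set of the other $w'$ lanes. In phase 4, the first $w'$ $\tO$'s must
fill the lanes of $U'$, the next $k-w'$ must fill the other lanes, and the
last $w'$ must fill the lanes of $U'$ again. The board is then settled with
token set $U'$.

\emph{Step 5: the new tokens.} The dominoes of $R_0$ and $R_3$ are lanes, and
those of $R_1$ and $R_2$ are the slots determined by $p$ and $q$. Each free
lane $j$ of $R_0$ receives a piece in phase 1, whose upper domino must be a
slot. This is impossible for $j=q$. For other $j$, the upper domino is slot
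$j$, and the piece is an $\tS$ exactly when $p\le j<q$. So $q\in U$, the
interval $[p,q)$ has exactly $\alpha$ free lanes, and the slots of $R_1$ left
for phase 2 are $U\setminus\{q\}$.

The arm of the left $\tJ$ is slot $p$ of $R_1$ if it is up, and slot $p-1$ of
$R_2$ if it is down. The arm of the right $\tJ$ is slot $q+1$ of $R_1$ if it
is up, and slot $q-1$ of $R_2$ if it is down. These four slots are distinct,
since $q-p\ge\alpha\ge48$. Each $\tO$ of phase 2 fills the same slot in both
rows. Hence the slot of an up arm is in $U$, and the slot of a down arm is
not. The set $V$ of slots of $R_2$ filled in phase 2 is obtained from
$U\setminus\{q\}$ by removing the former and adding the latter.

In phase 3, the piece whose lower domino is slot $j$ must have a lane as its
upper domino, and this can only be lane $\sigma(j)$. Therefore
\[
  U'=\{p\}\cup\sigma(V).
\]
If the left $\tJ$ is down, then $p-1$ and $p$ are new tokens. If it is up,
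then $p\in U$, and we regard that token as staying in place. If the right
$\tJ$ is up, then the tokens $q$ and $q+1$ are deleted. If it is down, then
$\sigma(q-1)=q$, and we regard the token $q$ as staying in place. Every other
token $j$ goes to $\sigma(j)\in\{j,j+1\}$.
\end{proof}

\subsection{From Tokens to a Partition}

By Lemmas~\ref{lem:opener} and~\ref{lem:block}, every block starts on a
settled board with the expected number of tokens. We now discard the small
displacements in Lemma~\ref{lem:block} by rounding to multiples of $K$.

\begin{lemma}\label{lem:chips}
The play determines a process with chips on the integers. It starts with one
chip at $0$, and a block of length $d$ acts as follows.
\begin{itemize}
\item A create block adds a chip $d$ units to the left of an existing chip.
\item A move block moves one chip $d$ units to the left, or does nothing.
\item A delete block removes a chip that has another chip exactly $d$ units to
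  its left.
\end{itemize}
\end{lemma}

\begin{proof}
Give the label $0$ to the two tokens left by the opener, say in lanes $c$ and
$c+1$. Tokens keep their labels. The tokens created by a block of length $d$
get the label $x-d$, where $x$ is the label of its token $q$.

In every block, $q-p$ equals $\alpha$ plus the number of tokens in $[p,q)$, so
$Kd-2\le q-p\le Kd+w-2$. Thus $p-1$ and $p$ both lie within $w\le2s+2$ of
$q-Kd$. By induction, after $t$ blocks a token with label $x$ lies within
$1+t(2s+2)$ of lane $c+Kx$. As $t\le5s$, this error is at most $21s^2$.

Since $2\cdot21s^2+(2s+2)<K$, two conclusions hold in every block. Tokens in
adjacent lanes have the same label. And if $p\in U$, then the label of $p$ is
$d$ less than the label of $q$.

So tokens are created and deleted in pairs with equal labels, and each label
is carried by an even number of tokens. Put one chip at $x$ for every two
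tokens with label $x$. Because $|U'|=w+2\delta$, a create block creates tokens
and deletes none, a delete block deletes tokens and creates none, and a move
block does both or neither. Lemma~\ref{lem:block} now gives the three rules.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $\game$ can be played without a loss, then $\inst$ is a ``yes'' instance.
\end{theorem}

\begin{proof}
Consider the process of Lemma~\ref{lem:chips}. After the create blocks, all
chips are at multiples of $\Delta$, and no chip is added later. For a chip
$z$, let $A(z)$ be the set of $i$ such that the $i$th move block moves $z$,
and let $m(z)=\sum_{i\in A(z)}a_i$. The sets $A(z)$ are disjoint, and
$0\le m(z)\le sT$. After the move blocks, the position of $z$ is congruent to
$-m(z)$ modulo $\Delta$.

The $j$th delete block removes a chip $z_j$ that lies $j\Delta-T$ units to the
right of some chip $z'$. Hence $m(z_j)-m(z')-T$ is a multiple of $\Delta$. Its
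absolute value is at most $(s+1)T<\Delta$, so it is zero. In particular,
$m(z_j)\ge T$.

The chips $z_1,\dots,z_s$ are distinct, and the positive integers $a_i$ add up
to $sT$. So $m(z_j)=T$ for every $j$, and the sets $A(z_1),\dots,A(z_s)$ form
the required partition.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed even $h\ge2$, survival, clearing, and maximizing the number of
cleared rows are $\np$-complete on an initially empty gameboard with $h$ rows.
\end{theorem}

\begin{proof}
Use $\game$ for survival and $\gameplus$ for the other two problems. If
$\gameplus$ has $n_0$ pieces, ask for $4n_0/(2k)$ cleared rows. Reaching this
number requires placing every piece and leaving the board empty. Now apply
Theorems~\ref{thm:gj}, \ref{thm:complete}, and~\ref{thm:sound}.
\end{proof}

\section{Other Objectives and Inapproximability}

\subsection{Hardness of Approximation}

On a ``no'' instance the player does not merely play badly, but loses. A large
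gap therefore follows by making the game longer.

\begin{theorem}\label{thm:approx}
Fix an even $h\ge2$ and $0<\varepsilon<1$. Given $n$ pieces and an empty
gameboard with $h$ rows, it is $\np$-hard to approximate within a factor of
$n^{1-\varepsilon}$ the maximum number of rows cleared, or the maximum number
of pieces placed. For $h\ge4$ the same holds for the number of tetrises.
\end{theorem}

\begin{proof}
Let $n_0\ge k$ be the number of pieces in $\gameplus$, and let
$Q=(3n_0^2)^{\lceil1/\varepsilon\rceil}$. Append $\tO^{kQ}$ to $\gameplus$ for
the first two objectives, and $\tI^{2kQ}$ for the third. The resulting game
has $n\le3n_0Q$ pieces, so its size is polynomial.

For a ``yes'' instance, the appended pieces can be played on an empty board.
Every $k$ $\tO$'s clear two rows, and every $2k$ vertical $\tI$'s make a
tetris. So the optimum is at least $Q$. For a ``no'' instance, the player
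loses within $\game$, and each objective is less than $n_0$. Finally,
$n^{1-\varepsilon}\le3n_0Q^{1-\varepsilon}\le Q/n_0$.
\end{proof}

\subsection{Minimizing Height}

The next result is stated for the rules of \cite[Section~2]{DHL}, with any of
the three rotation models of that paper. There, pieces appear inside the top
rows of the board, and the game ends when a new piece is blocked.

\begin{theorem}\label{thm:height}
Under these rules, for every fixed even $h\ge2$, it is $\np$-complete to
decide whether a sequence can be played on an empty gameboard without ever
filling a cell above row $h$. It is $\np$-hard to approximate the least such
height within any factor smaller than $3/2$.
\end{theorem}

\begin{proof}
Play $\game$ on a board with a sufficiently large constant number of extra
rows. A play that fills no cell above row $h$ satisfies (M1) and does not lose
on $h$ rows, so Theorem~\ref{thm:sound} applies to it. Conversely, in the play
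of Theorem~\ref{thm:complete} the extra rows stay empty. No piece is ever
blocked, and there is room to turn and shift each piece before dropping it.
For $h=2$, this distinguishes height $2$ from height at least $3$.
\end{proof}

\section{Varying the Rules of Tetris}

\subsection{Rotation Rules and Piece Set}

Conditions (M1) and (M2) hold for the instantaneous, continuous, and observed
rotation models of \cite{DHL}, for the Super Rotation System, and for play by
hard drops only. The reduction is the same in all of them.

For $h=2$ and $h=4$, the game $\game$ uses only $\tI,\tO,\tS,\tJ$. Greater
heights add $\tZ$, and the cleanup adds $\tL$. For $h=2$ there is no cleanup,
so four piece types suffice for both survival and clearing.

\subsection{Odd Heights}

The foundation fills an even number of rows, and this is the only reason that
$h$ must be even. If the initial board may be prescribed, the restriction
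disappears.

\begin{theorem}\label{thm:allheights}
For every fixed $h\ge2$, survival on a given gameboard with $h$ rows is
$\np$-complete.
\end{theorem}

\begin{proof}
Even $h$ is covered by Theorem~\ref{thm:main}. For odd $h$, take the game of
height $h+1$ and omit its foundation. Start from its base with the bottom row
removed, topped by two empty working rows. After the foundation, our proofs
use only two properties of the base: its top row is an even comb, and no piece
can have a cell below that row. Both properties still hold.
\end{proof}

With one row, the problem can be solved in linear time \cite{Asif}. So, unless
$\mathsf{P}=\np$, two is the least number of rows for which Tetris is hard.

\section{Conclusion and Future Work}

Tetris needs no prepared gameboard to be hard, and it needs only two rows. Our
reduction does rely on a wide board and on an exact ceiling, and it leaves the
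following questions open.
\begin{itemize}
\item Is Tetris hard from an empty board of constant width, such as the
  standard ten columns?
\item Is maximizing the number of cleared rows hard from an empty board when
  the game ends only on a blocked new piece, or when the board has no ceiling?
  Spare rows would destroy the timing in Lemma~\ref{lem:block}.
\item Can the empty-board results be extended to odd heights? We do not know a
  sequence that forces a base with an odd number of rows.
\item How few piece types suffice for hardness from an empty board?
\end{itemize}

\end{document}
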